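\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Mbar}{\overline{M}}

\begin{document}

\title{On general position in quantum Schubert calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly which configurations of $n$ flags are in general position for all genus zero Gromov--Witten problems, of all degrees, on all flag varieties $G/P$ of a semisimple group. When the marked points are fixed, the bad configurations are the zeros of one explicit resultant. When the marked points move, they are detected by contact curves of bounded degree in nilpotent orbits. In both cases the good configurations form a nonempty Zariski open set.
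\end{abstract}

\maketitle

\section{Introduction}

A Gromov--Witten invariant of $X=G/P$ counts rational curves that meet Schubert varieties in general position. Kleiman's theorem \cite{Kl} supplies, for each such problem, a dense open set of good positions, but does not say which positions are good. The open set also depends on the degree. Taking all degrees together, and allowing solution spaces of positive dimension, one gets only a countable intersection of open sets. Such a set need not contain a point with algebraic coordinates.

For two Schubert varieties there is a complete answer. Fulton and Woodward \cite[\S7]{FW} showed that two opposite flags are in general position in every degree, and this is the main tool in their determination of the smallest power of $q$ in a quantum product. The reason is that opposite pairs form one $G$-orbit. With three or more flags there are usually moduli, and that argument is not available. This paper gives the answer for any number of flags.

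Let $\fb_1,\dots,\fb_n$ be Borel subalgebras of $\g$, with nilradicals $\fn_1,\dots,\fn_n$, and let $p_1,\dots,p_n$ be distinct complex numbers, with $n\ge3$. Consider the rational functions
\begin{equation}\label{higgs}
\xi(z)=\sum_{i=1}^n\frac{\xi_i}{z-p_i},\qquad \xi_i\in\fn_i,\qquad \sum_i\xi_i=0 .
\end{equation}
We show that the flags are in general position at the points $p_i$, for every $P$, every degree and every choice of Schubert cells, exactly when no nonzero function \eqref{higgs} takes only nilpotent values. This is a system with as many homogeneous equations as unknowns. So the bad configurations, for all the problems together, form a single hypersurface. Its equation is a resultant, which is a section of the anticanonical bundle of $(G/B)^n$ raised to the power
\[
\delta=\prod_j m_j^{\,n(m_j-1)-2m_j+1},
\]
where the $m_j$ are the degrees of the basic invariants of $\g$ (Theorem~\ref{main}).

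In big quantum cohomology the marked points move. There the obstructions are those nilpotent $\xi(z)$ that are tangent to the contact distribution of their nilpotent orbit (Theorem~\ref{moving}). The extra conditions that come from moving the points appear to involve the derivative of the curve in $X$. The key step is to see that they depend only on $\xi$ (Lemma~\ref{liouville}). It follows that the good set is again open, that finitely many degrees suffice to test it, and that there are flags over $\Q$ that work for all degrees at once.

The method has its source in the theory of bundles on curves. A bundle with no nonzero nilpotent Higgs field is called very stable. The notion is due to Drinfeld and Laumon \cite{La}, and it is well known that a failure of transversality for a family of subbundles produces a nilpotent Higgs field. Our equations are those of Hitchin's map \cite{Hi}, restricted to one cotangent space. Pauly and Pe\'on-Nieto \cite{PP} characterized very stable vector bundles by the properness of this restriction, and Donagi and Pantev \cite{DP} studied the bad locus for rank two and five marked points. The case of fixed marked points should be seen as the translation of these ideas to quantum Schubert calculus. Tangent space methods in this subject were developed by Belkale \cite{Be} and by Belkale and Kumar \cite{BK}. For Grassmannians, particular good configurations are known from the work of Eisenbud and Harris \cite{EH} (proper intersection), Sottile \cite{So} (divisor conditions, in any degree), and Mukhin, Tarasov and Varchenko \cite{MTV} (transversality, in degree zero).

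These results fall short of the two main problems raised in \cite{FW}: a positive rule for the quantum coefficients, and a criterion for their nonvanishing. For the classical coefficients in type $A$ a positive rule was recently given by Hodges and Yin \cite{HY}, who work with flags whose entries are indeterminates. We obtain no such rule. Nor is our test efficient, since $\delta$ is at least exponential in $n$ and in the rank.

\section{Residues}

We use the following form of the residue theorem. Write $\omega$ for the canonical bundle of $\PP^1$.

\begin{lemma}\label{residue}
Let $E$ be a globally generated vector bundle on $\PP^1$, let $D=a_1+\dots+a_m$ be a sum of distinct points, and let $\eta_k$ be in the dual of the fiber of $E$ at $a_k$. Then $\sum_k\eta_k(s(a_k))=0$ for all $s$ in $H^0(E)$ if and only if the $\eta_k$ are the residues of a section of $E^*\otimes\omega(D)$. This section is unique.
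\end{lemma}

\begin{proof}
There is an exact sequence
\[
H^0(E^*\otimes\omega)\to H^0(E^*\otimes\omega(D))\to\bigoplus_k E^*_{a_k}\to H^1(E^*\otimes\omega).
\]
By Serre duality the first term is $H^1(E)^*=0$, and the last map is the transpose of the evaluation of sections of $E$.
\end{proof}

\section{Schubert cells and curves in $G/P$}

Let $G$ be a connected semisimple complex group of rank $r\ge1$, with $N$ positive roots. Let $\g$ be its Lie algebra and $\langle\ ,\ \rangle$ the Killing form. We regard $F=G/B$ as the variety of Borel subalgebras. Fix $n\ge3$. A {\bf configuration} is a point $\bb=(\fb_1,\dots,\fb_n)$ of $F^n$, and $\fn_i=\fb_i^\perp$ is the nilradical of $\fb_i$.

Let $X=G/P$. For $x$ in $X$, let $\fp_x$ be the Lie algebra of its stabilizer and $\fu_x=\fp_x^\perp$ the nilradical. Then $T_xX=\g/\fp_x$ and $T_x^*X=\fu_x$. The orbits on $X$ of the Borel subgroup with Lie algebra $\fb_i$ are the {\bf Schubert cells} $\Omega_i(u)$, for $u$ in $W/W_P$. We index them so that $\Omega_i(u)$ has codimension $\ell(u)$, and its closure has class $\sigma_u$. The conormal space at $x$ to the cell that contains $x$ is
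\begin{equation}\label{conormal}
(\fb_i+\fp_x)^\perp=\fn_i\cap\fu_x .
\end{equation}

The space $\Hom(\PP^1,X)_d$ of maps of degree $d$ is nonsingular, of dimension $\dim X+\int_dc_1(T_X)$. Its tangent space at $\varphi$ is $H^0(\varphi^*T_X)$. For this, and for the spaces $\Mbar_{0,n}(X,d)$ of stable maps, see \cite{FP}. We regard the latter as stacks.

A {\bf tree} is a connected nodal curve $C$ of arithmetic genus $0$, with $n$ distinct nonsingular marked points $p_1,\dots,p_n$. We identify each of its components with $\PP^1$. The {\bf special points} of a component are its nodes and marked points. Contracting unstable components gives the {\bf stabilization} of $C$, a point of $\Mbar_{0,n}$.

A map $\varphi:C\to X$ lies in two parameter spaces. The first is $M=\Hom(C,X)$, in which the tree is held fixed. In the second, $M^+$, we vary both the maps on the components and the positions of the special points, and require the maps to agree at the nodes. In either case the conditions at the nodes are transversal, because $C$ has no cycles and $G$ can move the map on each component separately. So $M$ and $M^+$ are nonsingular. Each has an evaluation map to $X^n$.

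Given $\bb$, let $\Omega$ be the product of cells $\Omega_1(u_1)\times\dots\times\Omega_n(u_n)$ that contains $(\varphi(p_1),\dots,\varphi(p_n))$. We call $\varphi$ {\bf transverse} if $M\to X^n$ is transversal to $\Omega$ at $\varphi$. We call it {\bf weakly transverse} if the same holds for $M^+\to X^n$.

If $\varphi$ is stable, then near $\varphi$ the space $M^+$ maps smoothly to the stratum of $\Mbar_{0,n}(X,d)$ made of maps of the same combinatorial type. So weak transversality means that the evaluation map on this stratum is transversal to $\Omega$.

\section{Higgs fields}

A {\bf Higgs field} for $\bb$ on a tree $C$ is a section $\xi$ of $\g\otimes\omega_C(p_1+\dots+p_n)$ whose residue $\xi_i$ at $p_i$ lies in $\fn_i$ for each $i$. Here $\omega_C$ is the dualizing sheaf. Thus on each component $\xi$ is a $\g$-valued form $\xi(z)\,dz$ with at most simple poles at the special points, and the two residues at a node are opposite.

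By the residue theorem, Higgs fields correspond bijectively to tuples $(\xi_i)$ in $\bigoplus\fn_i$ with sum zero. The residue on a component at a node is the sum of the $\xi_i$ over the marked points beyond that node. For $C=\PP^1$, with $\infty$ not marked, $\xi(z)$ is given by \eqref{higgs}. Higgs fields on $C$ and on its stabilization correspond to each other, and they agree on the components that are not contracted.

We call $\xi$ {\bf nilpotent} if all the values $\xi(z)$ are nilpotent. We say that $\xi$ {\bf lies along} a map $\varphi:C\to X$ if $\xi(z)$ is in $\fu_{\varphi(z)}$ for every point $z$ that is not special. In that case $\xi$ is nilpotent, and its residue at a special point $a$ is in $\fu_{\varphi(a)}$. There is a converse.

\begin{lemma}\label{lift}
Let $\xi$ be a nilpotent Higgs field on a stable tree $C$. There is a tree $\widetilde C$, obtained by inserting chains of lines at the nodes of $C$, and a stable map $\varphi:\widetilde C\to F$, such that the corresponding Higgs field on $\widetilde C$ lies along $\varphi$. In particular $\widetilde C=C$ if $C$ is irreducible.
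\end{lemma}

\begin{proof}
On a component of $C$, regard $\xi(z)$ as a nilpotent element of $\g\otimes K$, with $K=\C(z)$. By the Jacobson--Morozov theorem it lies in the nilradical of a parabolic subalgebra defined over $K$. Since $G$ is split over $K$, this subalgebra contains a Borel subalgebra defined over $K$ \cite[\S20]{Bo}, whose nilradical then contains $\xi(z)$. This is a $K$-point of $F$. It extends to a map from the component to $F$, and $\xi$ lies along this map.

Let $\pm\eta$ be the two residues at a node. The values at the node of the maps on the two branches both lie in the Springer fiber $\{x\in F:\eta\in\fu_x\}$. Any two points of a Springer fiber are joined by a chain of projective lines inside it \cite[\S3.9]{St}. If the two values differ, insert such a chain. On each new component the Higgs field is $\pm\eta\,dz/z$ in a suitable coordinate, so it lies along the map. The map is stable because $C$ is stable and no new component is contracted.
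\end{proof}

Let $O\subset\g$ be a nilpotent orbit. Its tangent space at $e$ is $[\g,e]$, and we define a $G$-invariant $1$-form on $O$ by
\[
\theta_e([a,e])=\langle e,a\rangle .
\]
To see that this is well defined, choose $h$ with $[h,e]=e$. If $[a,e]=0$, then $\langle e,a\rangle=\langle h,[e,a]\rangle=0$. Also $\theta_e(e)=\langle[h,e],h\rangle=0$. For $O\ne0$, the kernel of $\theta$ gives the usual contact structure on the projectivization of $O$.

If $\xi$ is nilpotent, then on each component all but finitely many of the values $\xi(z)$ lie in one orbit $O$. We call $\xi$ a {\bf contact field} if it is nilpotent and, on each component, $\theta(\xi'(z))=0$ at these points. Since $\theta_e(e)=0$, this condition is unchanged when $\xi(z)$ is multiplied by a nonzero rational function. So it does not depend on the coordinate $z$, and it holds for $\eta\,dz/z$ with $\eta$ nilpotent.

\begin{lemma}\label{liouville}
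If $\xi$ lies along $\varphi:C\to X$, then at a general point of each component
\[
\langle\xi(z),\varphi'(z)\rangle=\theta(\xi'(z)).
\]
In particular the left side depends on neither $\varphi$ nor $P$.
\end{lemma}

\begin{proof}
Let $\fn$ be the nilradical of the Lie algebra of $B\subset P$. Near a general point write $\varphi(z)=g(z)P$ with $g$ holomorphic. Then $\xi(z)=\Ad g(z)\,x(z)$, with $x(z)$ in $O\cap\fn$. Put $a=g'g^{-1}$, which represents $\varphi'$. We have $\xi'=[a,\xi]+\Ad g\,x'$, so
\[
\theta(\xi')=\langle\xi,\varphi'\rangle+\theta(x').
\]
It remains to see that $\theta(x')=0$. The orbit $O$ has the symplectic form
\[
\varpi_e([b,e],[c,e])=\langle e,[b,c]\rangle.
\]
The subvariety $O\cap\fn$ is isotropic, and hence so is each of its subvarieties \cite[Theorem 3.3.7 and Proposition 1.3.30]{CG}. Therefore $\varpi$ pulls back to zero under the map $(t,z)\mapsto t\,x(z)$, for $t\neq0$. Write $x=[h,x]$ and $x'=[c,x]$. Then
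\[
0=\varpi_x(x,x')=\langle x,[h,c]\rangle=\langle[x,h],c\rangle=-\theta(x'). \qedhere
\]
\end{proof}

\section{The resultant}

Fix distinct points $p=(p_1,\dots,p_n)$ of $\PP^1$, and choose the coordinate so that none of them is $\infty$. Let $f_1,\dots,f_r$ be homogeneous generators of $\C[\g]^G$, of degrees $m_1,\dots,m_r$. Their common zeros are the nilpotent elements, each $m_j$ is at least $2$, and $\sum m_j=N+r$ \cite{Ko}.

For any $(\xi_i)$ in $\bigoplus\fn_i$, not necessarily with sum zero, put
\[
h_j(z)=\prod_i(z-p_i)^{m_j-1}\cdot f_j\Bigl(\sum_i\frac{\xi_i}{z-p_i}\Bigr).
\]
Since $f_j(\xi_i)=0$, this is a polynomial in $z$. Its coefficient $h_{jk}$ of $z^k$ is a form of degree $m_j$ on $\bigoplus\fn_i$. Set $k_j=n(m_j-1)-2m_j$, which is at least $-1$, and consider the equations
\begin{equation}\label{system}
\sum_i\xi_i=0,\qquad h_{jk}=0\quad(1\le j\le r,\ \ 0\le k\le k_j).
\end{equation}

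\begin{lemma}\label{square}
The solutions of \eqref{system} are the nilpotent Higgs fields for $\bb$ on $(\PP^1,p)$. The number of scalar equations equals the number $nN$ of unknowns.
\end{lemma}

\begin{proof}
If $\sum\xi_i=0$, then $\xi(z)=O(z^{-2})$ at infinity, so $h_j$ has degree at most $k_j$. The remaining equations then say that every $f_j(\xi(z))$ vanishes identically. For the count,
\[
\dim\g+\sum_j(k_j+1)=(2N+r)+nN-2(N+r)+r=nN. \qedhere
\]
\end{proof}

Recall that $k$ forms in $k$ variables have a resultant \cite[Chapter 13]{GKZ}. It is a polynomial in their coefficients, which vanishes exactly when they have a nonzero common root. A linear substitution $L$ of the variables multiplies it by $\det(L)$ raised to the product of the degrees. For \eqref{system} this product is
\[
\delta=\prod_jm_j^{\,k_j+1}.
\]
Fix a basis of $\g$, in which to write the linear equations. As $\bb$ varies, the spaces $\bigoplus\fn_i$ form the cotangent bundle of $F^n$. So the resultant of \eqref{system} is a section
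\[
R_p\in H^0\bigl(F^n,K_{F^n}^{-\delta}\bigr).
\]
By Lemma~\ref{square}, $R_p(\bb)=0$ exactly when $\bb$ has a nonzero nilpotent Higgs field on $(\PP^1,p)$.

\section{Interpretation for the projective line}

Take $G=SL_2$. A configuration is a sequence $b_1,\dots,b_n$ of points of $F=\PP^1$; for the formulas we take them to be finite. A nilpotent Higgs field on $(\PP^1,p)$ lies along a rational function $\varphi$, of some degree $k$. It can have a pole at $p_i$ only if $\varphi(p_i)=b_i$. If there are $m$ such indices, the Higgs fields along $\varphi$ are the sections of a line bundle of degree $m-2k-2$. Hence $R_p(\bb)=0$ exactly when, for some $k$, a function of degree $k$ satisfies $\varphi(p_i)=b_i$ for $2k+2$ values of $i$.

For a set $I$ of $2k+2$ indices, let $\Delta_I$ be the determinant of the linear equations
\[
A(p_i)=b_i\,B(p_i),\qquad i\in I,
\]
on polynomials $A$ and $B$ of degree at most $k$. Cancelling a common factor of degree $e$ from a solution, viewed as a pair of binary forms, lowers $k$ by $e$ and loses at most $e$ of the conditions. So $R_p$ has the same zeros as $\prod_I\Delta_I$, the product over all nonempty subsets of even size. Here $\delta=2^{n-3}$, and both expressions have degree $2^{n-2}$ in the homogeneous coordinates of each $b_i$.

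For example, $R_p(\bb)\ne0$ when $p_i=b_i^2$ for all $i$. Indeed $A(x^2)-xB(x^2)$ has degree at most $2k+1$, so it cannot have $2k+2$ roots unless $A=B=0$.

By Lemma~\ref{liouville}, a contact field for $SL_2$ lies along a map that is constant on each component where the field is nonzero. Start at a marked point with nonzero residue, and follow nonzero residues through the tree. One arrives at a second marked point with the same flag. Conversely, if $b_i=b_j$ with $i\ne j$, then taking $\xi_i=-\xi_j\neq0$ and the other residues zero gives a contact field. So a nonzero contact field exists exactly when two of the $b_i$ coincide.

\section{Transversality}

The next lemma identifies the obstructions to transversality with Higgs fields.

\begin{lemma}\label{obstruction}
Let $\varphi:C\to X$ be a map from a tree.
\begin{enumerate}
\item[(i)] The map $\varphi$ fails to be transverse if and only if a nonzero Higgs field lies along it.
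\item[(ii)] It fails to be weakly transverse if and only if a nonzero contact field lies along it.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{conormal}, transversality fails exactly when there are $\xi_i$ in $\fn_i\cap\fu_{\varphi(p_i)}$, not all zero, whose sum of pullbacks annihilates $T_\varphi M$. This tangent space is the kernel of the map
\[
\bigoplus_vH^0(C_v,\varphi^*T_X)\longrightarrow\bigoplus_{\text{nodes }a}T_{\varphi(a)}X,
\]
where the $C_v$ are the components, and the map takes the difference of the two values at each node.

A functional annihilates this kernel exactly when it factors through the target. So the condition is that we can attach covectors to the branches at the nodes, opposite on the two branches of each node, with the following property. Write $\eta_a$ for the covector at a special point $a$ of $C_v$, so that $\eta_{p_i}=\xi_i$. Then for every $v$,
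\begin{equation}\label{component}
\sum_{a\in C_v}\langle\eta_a,s(a)\rangle=0\qquad\text{for all } s\in H^0(C_v,\varphi^*T_X).
\end{equation}
The bundle $\varphi^*T_X$ is a quotient of the trivial bundle with fiber $\g$, and its dual is the subbundle with fibers $\fu_{\varphi(z)}$. By Lemma~\ref{residue}, condition \eqref{component} says that the $\eta_a$ are the residues of a form on $C_v$ with values in this subbundle. Together these forms are a Higgs field along $\varphi$.

(ii) In $M^+$ each special point $a$ of $C_v$ also has a velocity $t_a$, and the derivative of evaluation at $a$ is $s(a)+t_a\varphi'(a)$. The same argument gives \eqref{component}, together with
\[
\langle\eta_a,\varphi'(a)\rangle=0\qquad\text{for each special point $a$ of each $C_v$}.
\]
The quadratic differential $\langle\xi(z),\varphi'(z)\rangle\,dz^2$ on $C_v$ has at most simple poles, at the special points, and these numbers are its polar coefficients. A quadratic differential on $\PP^1$ with no poles is zero. So the extra conditions say that $\langle\xi,\varphi'\rangle$ vanishes identically. By Lemma~\ref{liouville}, this means that $\xi$ is a contact field.
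\end{proof}

\section{The Theorem}

We can now describe general position for small quantum cohomology.

\begin{theorem}\label{main}
Let $p_1,\dots,p_n$ be distinct points of $\PP^1$, and let $\bb$ be a configuration. The following are equivalent:
\begin{enumerate}
\item For every $X=G/P$, every degree $d$, and all $u_1,\dots,u_n$ in $W/W_P$, the scheme
\[
\{\varphi\in\Hom(\PP^1,X)_d:\ \varphi(p_i)\in\Omega_i(u_i)\ \text{ for all } i\}
\]
is empty or nonsingular of pure codimension $\sum\ell(u_i)$.
\item The same holds for $X=G/B$.
\item Every map to any $G/P$, from a tree whose stabilization is $(\PP^1,p)$, is transverse.
\item There is no nonzero nilpotent Higgs field for $\bb$ on $(\PP^1,p)$.
\item $R_p(\bb)\neq0$.
\end{enumerate}
For every $p$ the section $R_p$ is nonzero. The configurations with these properties are therefore the complement of a hypersurface in $F^n$, and form an affine variety.
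\end{theorem}

\begin{proof}
Condition (1) says that every map from $(\PP^1,p)$ to any $G/P$ is transverse. So (3) $\Rightarrow$ (1) $\Rightarrow$ (2).

(2) $\Rightarrow$ (4). By Lemma~\ref{lift}, a nonzero nilpotent Higgs field lies along a map $\PP^1\to G/B$. By Lemma~\ref{obstruction}, that map is not transverse.

(4) $\Rightarrow$ (3). If a map as in (3) is not transverse, a nonzero Higgs field lies along it. The field on $(\PP^1,p)$ with the same residues $\xi_i$ is nonzero. It is the restriction of the first field to the uncontracted component, so it is nilpotent.

(4) $\Leftrightarrow$ (5) was shown in \S5.

For the last assertion, note that (2) consists of countably many conditions on $\bb$. By Kleiman's theorem each holds on a dense open subset of $F^n$. Since $\C$ is uncountable, some $\bb$ satisfies all of them, and then $R_p(\bb)\ne0$. Finally, $K_{F^n}^{-1}$ is ample.
\end{proof}

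\begin{corollary}\label{count}
Suppose that $R_p(\bb)\neq0$ and $\sum\ell(u_i)=\dim X+\int_dc_1(T_X)$. Then the number of distinct maps $\varphi:\PP^1\to X$ of degree $d$, with $\varphi(p_i)$ in $\Omega_i(u_i)$ for all $i$, is the coefficient of $q^d[\mathrm{point}]$ in $\sigma_{u_1}\star\dots\star\sigma_{u_n}$.
\end{corollary}

\begin{proof}
This coefficient is the intersection number of the pullbacks of the $\sigma_{u_i}$ on the fiber of $\Mbar_{0,n}(X,d)\to\Mbar_{0,n}$ over $p$ \cite[\S6]{FW}. By (3), evaluation on each stratum of this fiber is transversal to each product of cells. The boundary strata have dimension less than $\sum\ell(u_i)$, and the smaller cells have larger codimension. So the inverse image of the product of the closed Schubert varieties consists of maps from $\PP^1$ with values in the open cells. It is finite and reduced, and its points have no automorphisms because $n\ge3$.
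\end{proof}

\section{Moving marked points}

The invariants of big quantum cohomology are intersection numbers on the whole of $\Mbar_{0,n}(X,d)$. Call $\bb$ {\bf general} if, for every $X=G/P$ and every $d$, the evaluation map on each stratum of $\Mbar_{0,n}(X,d)$ is transversal to each product of cells $\Omega_1(u_1)\times\dots\times\Omega_n(u_n)$. The argument of Corollary~\ref{count} shows that all these invariants are then enumerative for $\bb$.

\begin{theorem}\label{moving}
A configuration $\bb$ is general if and only if it has no nonzero contact field on any stable tree with $n$ marked points. The general configurations form a nonempty Zariski open subset of $F^n$. To test the condition it suffices to take $X=G/B$ and finitely many degrees, which depend only on $G$ and $n$.
\end{theorem}

\begin{proof}
By \S3, $\bb$ is general exactly when every stable map to every $G/P$ is weakly transverse. If one is not, Lemma~\ref{obstruction} gives a nonzero contact field on its domain, and so on the stabilization of that domain.

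Conversely, take a nonzero contact field on a stable tree, and apply Lemma~\ref{lift}. On each inserted line the field has the form $\eta\,dz/z$, so it is still a contact field. By Lemma~\ref{obstruction}, the resulting stable map to $F$ is not weakly transverse. This proves the first assertion, and shows that it suffices to take $X=F$.

Let $Z\subset F^n$ be the set of configurations that are not general. Then $Z$ is the union of the sets $Z_d$ of configurations for which a stable map to $F$ of degree $d$ is not weakly transverse.

{\it Each $Z_d$ is a proper closed subset.} Consider the triples $(\varphi,\bb,[\xi])$, where $\varphi$ is in $\Mbar_{0,n}(F,d)$, and $[\xi]$ is a point of $\PP(\g^n)$ with $\xi_i\in\fn_i$ and $\sum\xi_i=0$. They form a proper stack. By Lemmas~\ref{liouville} and~\ref{obstruction}, $Z_d$ is the image of the set of triples such that
\[
\xi(z)\in\fu_{\varphi(z)}\qquad\text{and}\qquad\langle\xi(z),\varphi'(z)\rangle=0
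\]
at every point $z$ that is not special. The points where one of these conditions fails form an open subset of the universal curve. That curve is flat over the base, so the image of this subset is open. Hence the set of triples in question is closed, and so is $Z_d$. It is not all of $F^n$, by Kleiman's theorem applied to the finitely many strata and products of cells.

{\it The set $Z$ is constructible.} There are finitely many combinatorial types of stable trees with $n$ marked points. For each type, the positions of the special points, the configuration $\bb$, and the residues $\xi_i$ range over a variety. Nilpotence of $\xi$ is a closed condition on this variety. The contact condition says that on each component, for general $z$, the linear equations
\[
[a,\xi(z)]=\xi'(z),\qquad\langle a,\xi(z)\rangle=0
\]
have a solution $a$ in $\g$. This is an equality between the ranks of two matrices over $\C(z)$, so it is a constructible condition. By the first assertion and Chevalley's theorem, $Z$ is constructible.

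Thus $Z$ is a finite union of irreducible locally closed sets. An irreducible complex variety is not a countable union of proper closed subsets, so each of these pieces lies in a single $Z_d$. Hence $Z$ is the union of finitely many $Z_d$, and the remaining assertions follow.
\end{proof}

\begin{corollary}
Give $G$ its split form over $\Q$, and fix distinct points $p_1,\dots,p_n$ of $\PP^1$. The configurations in $F(\Q)^n$ that are general, and that also satisfy the conditions of Theorem~\ref{main}, are Zariski dense in $F^n$.
\end{corollary}

\begin{proof}
Both conditions define nonempty open sets. The big cell of $F$ is an affine space over $\Q$, so $F(\Q)$ is Zariski dense in $F$.
\end{proof}

\end{document}
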